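# Short proofs of the coupling theorem and the sharp thresholds for inhomogeneous random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybarczyk proved that an inhomogeneous random intersection graph contains, with high probability, a union of independent random edges and triangles. She used this to find the sharp thresholds for $k$-connectivity, perfect matchings and Hamiltonicity. We prove the coupling theorem in about a page, with an explicit error bound and no asymptotic hypotheses. We then prove the threshold theorems by a different route, based on one exponential moment. This route also gives the limiting probabilities inside the critical windows.

## 1. Known results and what is new

Let $V_1,\dots,V_m$ be independent random subsets of $[n]$, called *features*, where $V_i$ contains each vertex independently with probability $p_i\in(0,1)$. The random intersection graph $G=\mathcal G(n,m,\bar p)$ is the union of the cliques on the sets $V_i$. Put $q_i=1-p_i$, $X_i=|V_i|$ and

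$$
\begin{aligned}
S_1&=\sum_i \mathbb E\big[X_i\mathbf 1_{X_i\ge2}\big]=\sum_i np_i(1-q_i^{n-1}),\\
S_3&=\sum_i \mathbb P(X_i\ge3,\ X_i\text{ odd})=\sum_i\Big(\frac{1-(1-2p_i)^n}{2}-np_iq_i^{n-1}\Big),\\
S_2&=S_1-S_3=2\sum_i\mathbb E\lfloor X_i/2\rfloor .
\end{aligned}
$$

Since $3S_3\le S_1$, we have $S_2\ge \frac23S_1$.

The graph $G_r(n,\rho)$ is formed by choosing each $r$-subset of $[n]$ independently with probability $\rho$ and placing a clique on it. In a union $G_2\cup G_3$ the two graphs are independent. A negative $\rho$ is read as $0$. We write "whp" for "with probability tending to 1", and $k$ is always a fixed positive integer.

### Known results

The main theorem of [1] is the following. We use the numbering of the arXiv version.

**Theorem A** ([1, Theorem 1]). *Suppose $S_1\to\infty$, $S_1=o(n^2)$ and $\omega\to\infty$. Define $\hat p_2,\hat p_3$ by any row of this table whose condition holds.*

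| | $2\binom n2\hat p_2$ | $\binom n3\hat p_3$ | condition |
|---|---|---|---|
| (i) | $S_2-\omega\sqrt{S_2}-2S_2^2/n^2$ | $0$ | none |
| (ii) | $S_1-3S_3-\omega\sqrt{S_1}-2S_1^2/n^2$ | $S_3-\omega\sqrt{S_1}-6S_3^2/n^3$ | $\omega\sqrt{S_1}\ll S_3$ |
| (iii) | $S_1-\omega\sqrt{S_1}-2S_1^2/n^2$ | $0$ | $S_3=O(\sqrt{S_1})$ |

*Then for every increasing property $\mathcal A$,*

$$\liminf\mathbb P\big(G_2(n,\hat p_2)\cup G_3(n,\hat p_3)\in\mathcal A\big)\le\limsup\mathbb P(G\in\mathcal A).$$

Most of [1] is devoted to five threshold theorems. To state them, put

$$d_i=p_i(1-q_i^{n-1}),\qquad d=\sum_i d_i=\frac{S_1}n,\qquad \lambda_j=\sum_i\binom{n-1}{j}p_i^{j+1}q_i^{n-1-j}.$$

Thus $\lambda_j$ is the expected number of features containing a given vertex and exactly $j$ others, and $\sum_{j\ge1}\lambda_j=d$. In the notation of [1], $\lambda_j=S_{1,j+1}/n$.

**Theorem B** ([1, Theorems 2–6]). *In (a) and (b) assume $\max_i p_i=o(1/\ln n)$.*

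*(a) If $d=\ln n+c_n$, then $G$ is connected with probability $e^{-e^{-c_n}}+o(1)$. For even $n$, the same holds for having a perfect matching.*

*(b) Let $d=\ln n+(k-1)\ln\ln n+c_n$. If $c_n\to\infty$, then whp $G$ is $k$-connected. If $c_n\to-\infty$ and $\lambda_1/d$ has a positive limit, then whp it is not.*

*(c) Let all $p_i=p$ and $m\gg\ln^2n$. Put $x=np$ and $y=(\ln n)/(e^x-1)$. Put $b=x^{k-1}(y^{k-1}+y)$ if $k\ge2$, and $b=1$ if $k=1$. Let $d=\ln n+\ln\max\{1,b\}+c_n$. If $c_n\to\infty$, then whp $G$ is $k$-connected. If $c_n\to-\infty$, then whp it is not.*

*For $k=2$, parts (b) and (c) also hold for Hamiltonicity.*

Theorem 5 of [1] has $b/2$ in place of $b$, which changes $c_n$ by $O(1)$. Theorem 6 of [1] uses the general formula for $b$ also when $k=1$. That is a slip: for $np=1$ and $d=\ln n+\frac12\ln\ln n+o(1)$, its zero-statement would contradict (a).

For equal $p_i$, earlier results are due to Singer [3] and Rybarczyk [2]. Zhao, Yağan and Gligor found the limiting probabilities of $k$-connectivity and Hamiltonicity for equal $p_i$ and $m\gg n\ln^5n$; see [4]. Bloznelis [5] treats $k$-connectivity of more general unions of random graphs, assuming $n\ll m=O(n\ln n)$ and moment bounds on their orders. We know of no proof of Theorem A or B in full generality other than that of [1].

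### What is new

We prove the following two statements, which imply Theorems A and B respectively. Write $z_+=\max\{z,0\}$.

**Theorem 1.** *Let $n\ge3$ and $t>0$. Let $(a_2,a_3)$ be either $(S_2/2,\,0)$ or $((S_1-3S_3)/2,\,S_3)$. For $r=2,3$, let $0\le\nu_r\le(a_r-t\sqrt{S_1})_+$ and $\rho_r=1-\exp(-\nu_r/\binom nr)$. There is a coupling such that*

$$\mathbb P\big(G_2(n,\rho_2)\cup G_3(n,\rho_3)\subseteq G\big)\ge1-9/t^2 .$$

For the second statement, define

$$\Phi_k=\sum_{r_1+2r_2+\dots+(k-1)r_{k-1}<k}\ \prod_{j=1}^{k-1}\frac{\lambda_j^{r_j}}{r_j!},\qquad \mu_k=ne^{-d}\,\Phi_k ,$$

where the $r_j$ are nonnegative integers. Thus $\Phi_1=1$, $\Phi_2=1+\lambda_1$, and $1\le\Phi_k\le(1+d)^{k-1}$.

**Theorem 2.** *If $\max_ip_i=o(1/\ln n)$, then*

$$
\begin{aligned}
\mathbb P(G\text{ is }k\text{-connected})&=e^{-\mu_k}+o(1),\\
\mathbb P(G\text{ has a perfect matching})&=e^{-\mu_1}+o(1)\qquad(n\text{ even}),\\
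\mathbb P(G\text{ is Hamiltonian})&=e^{-\mu_2}+o(1).
\end{aligned}
$$

The proof of Theorem 1 keeps Rybarczyk's idea of building a feature around random pairs and a triple [1, 2], and the Poisson representation of independent edges used in [6]. There are two simplifications.

- We sample the smaller graph first and deal its pieces out to the features. This removes the chain of intermediate random graphs, the facts about composing couplings, and the argument that restores independence between edges and triangles.
- One application of the Efron–Stein inequality replaces the variance calculations and covers all three cases.

The proof of Theorem 2 differs more substantially from [1]. Lemma 3 controls small vertex sets directly in $G$, whatever the sizes of the features, and Lemma 5 finds the minimum degree by one generating-function estimate. Together they replace:

- the structural analysis of $G_2\cup G_3$ in [1, §5];
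- the coupon-collector couplings and the three minimum-degree lemmas in [1, §4 and Appendix];
- the tracking of low-degree vertices through the coupling in [1, §6].

The final passage from expansion to matchings and Hamilton cycles is classical; see [7].

We use no result about random intersection graphs. Besides Markov's and Chebyshev's inequalities and the method of moments, we use only the Efron–Stein inequality, Tutte's theorem and Pósa's lemma. Each is stated where it is needed. Section 2 alone is a complete proof of Theorem A.

## 2. The coupling

**Proof of Theorem 1.** A feature of size $x$ will hold $f_2(x)$ pairs and $f_3(x)$ triples. For the first choice of $(a_2,a_3)$ let $f_3=0$. For the second let $f_3(x)=\mathbf 1\{x\ge3,\ x\text{ odd}\}$. In both cases let $f_2(x)=\lfloor x/2\rfloor-f_3(x)\ge0$. Then

$$2f_2(x)+3f_3(x)\le x,\qquad f_r(0)=f_r(1)=0,\qquad |f_r(x+1)-f_r(x)|\le2,$$

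and $A_r=\sum_if_r(X_i)$ has mean $a_r$.

*Construction.* Independently for $r=2,3$, make a deck of $N_r\sim\mathrm{Po}(\nu_r)$ cards, each showing an independent uniform $r$-subset of $[n]$. The multiplicities of the different $r$-sets are independent Poisson variables of mean $\nu_r/\binom nr$. So the cliques on the cards form $G_2(n,\rho_2)\cup G_3(n,\rho_3)$.

Independently, sample the sizes $X_i\sim\mathrm{Bin}(n,p_i)$. For $i=1,\dots,m$, deal to feature $i$ the next $f_r(X_i)$ cards of deck $r$, or as many as remain. These cards cover at most $X_i$ vertices. Add uniformly chosen further vertices to obtain a set $V_i$ of size $X_i$.

Given $N_2,N_3$ and all the $X_i$, the sets $V_i$ are independent, and each has a permutation-invariant law. Hence they are independent uniform sets of sizes $X_i$, and their cliques form $G$. If $N_r\le A_r$ for $r=2,3$, then every card is dealt and the required inclusion holds.

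*Failure probability.* The Efron–Stein inequality [8, Theorem 3.1] says that if $A$ is a function of independent variables, and $A^{(j)}$ is obtained by resampling the $j$th, then $\operatorname{Var}A\le\frac12\sum_j\mathbb E(A-A^{(j)})^2$.

Regard $A_r$ as a function of the $nm$ indicators $\mathbf 1\{v\in V_i\}$. Resampling one of them changes $A_r$ by at most 2. It has no effect unless the indicator flips and $V_i$ contains another vertex, which has probability at most $2p_i(1-q_i^{n-1})$. Therefore $\operatorname{Var}A_r\le4S_1$.

If $\nu_r=0$, then $N_r=0\le A_r$. Otherwise $\mathbb E(A_r-N_r)\ge t\sqrt{S_1}$, and Chebyshev's inequality gives

$$\mathbb P(N_r>A_r)\le\frac{4S_1+\nu_r}{t^2S_1}.$$

Sum over $r$ and use $\nu_2+\nu_3\le S_1$. ∎

**Proof of Theorem A.** Let $2\nu_2$ and $\nu_3$ be the positive parts of the two table entries with their quadratic terms deleted. Take $t=\omega/3$. Use the first choice of $(a_2,a_3)$ in rows (i) and (iii), and the second in row (ii).

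Theorem 1 applies for large $n$. This is immediate in (ii). In (i) it follows from $S_2\ge\frac23S_1$, and in (iii) from $S_1=S_2+O(\sqrt{S_1})$. For $n\ge6$, the inequality $1-e^{-z}\ge z-z^2/2$ gives

$$2\binom n2\rho_2\ge2\nu_2-\frac{(2\nu_2)^2}{n^2},\qquad \binom n3\rho_3\ge\nu_3-\frac{6\nu_3^2}{n^3}.$$

So $\rho_r\ge\hat p_r$. Hence, for every increasing $\mathcal A$,

$$\mathbb P\big(G_2(n,\hat p_2)\cup G_3(n,\hat p_3)\in\mathcal A\big)\le\mathbb P(G\in\mathcal A)+81/\omega^2.\qquad∎$$

Keeping $\rho_r$ in place of $\hat p_r$ gives the version for $S_1=\Omega(n^2)$ in [1, Remark 3].

The rest of the paper needs only a crude case of this construction, with $\nu_2=S_1/4$, $\nu_3=0$ and $t=\sqrt{S_1}/12$:

$$\text{if }S_1\to\infty,\text{ then whp }G\text{ contains a deck of }\mathrm{Po}(S_1/4)\text{ independent uniform pairs.}\tag{1}$$

## 3. Expansion from one exponential moment

Let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $\delta(G)$ be the minimum degree. Define

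$$D(S)=\sum_{i:\,V_i\cap S\ne\emptyset}(X_i-1).$$

In particular, $D(v)=D(\{v\})$ is the degree of $v$ counted with multiplicity, a quantity also used in [2].

**Lemma 3.** *Let $\emptyset\ne S\subseteq U\subseteq[n]$, with $|S|=s$ and $|U|=u\le n/10$. For every $\ell\ge0$,*

$$\mathbb P\big(N(S)\subseteq U,\ D(S)\ge\ell\big)\le(10u/n)^{\ell}\,e^{-0.8sd}.$$

*Proof.* Put $z=n/(10u)\ge1$. Let $W_i=1$ if $V_i$ misses $S$, and $W_i=z^{X_i-1}\mathbf 1\{V_i\subseteq U\}$ otherwise. The $W_i$ are independent, and $\prod_iW_i\ge z^\ell$ on the event in question. By Markov's inequality it suffices to show $\mathbb EW_i\le e^{-0.8sd_i}$.

Write $p=p_i$ and $q=q_i$, and note that $1\le q+pz\le e^{p(z-1)}\le q^{-(z-1)}$. Summing over the choice of a vertex in $V_i\cap S$ gives

$$
\mathbb EW_i\le q^s+sp\,(q+pz)^{u-1}q^{n-u}\le q^s\big(1+sp\,q^{\,n-s-zu}\big)\le\exp\big(-sp(1-q^{0.8n})\big).
$$

Finally, $1-q^{0.8n}\ge0.8(1-q^{n})\ge0.8(1-q^{n-1})$ by concavity. ∎

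Put $h=\lceil n/\sqrt{\ln n}\rceil$, and consider two increasing properties.

- **(E$_k$)** Every set $S$ with $|S|\le n/(10(k+1))$ satisfies $|N(S)|\ge k|S|$.
- **(H)** Any two disjoint sets of $h$ vertices are joined by an edge.

**Lemma 4.** *Suppose $d\ge0.7\ln n$. Then whp $G$ satisfies (H), and whp either $\delta(G)<k$ or $G$ satisfies (E$_k$).*

*Proof.* Each pair is absent from the deck in (1) independently, with probability at most $e^{-d/(2n)}$. So the graph of the deck violates (H) with probability at most

$$(en/h)^{2h}e^{-h^2d/(2n)}\le\big(e^2\ln n\cdot e^{-0.35\sqrt{\ln n}}\big)^h=o(1).$$

Now suppose $\delta(G)\ge k$, and let $S$ be an inclusion-minimal set violating (E$_k$). Put $U=S\cup N(S)$, $s=|S|$ and $u=|U|$. Then $s\ge2$ and $u<(k+1)s\le n/10$.

The features meeting $S$ have union $U$, and they form a connected hypergraph. Otherwise $S$ would split into nonempty sets $S',S''$ with $|N(S)|=|N(S')|+|N(S'')|$, and one of these would violate (E$_k$). Replacing each of these features by a tree on its vertices gives a connected multigraph on $U$ with $D(S)$ edges. Hence $D(S)\ge u-1$.

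There are at most $\binom nu2^u\le(2en/u)^u$ pairs $S\subseteq U$ of given sizes. By Lemma 3, the probability that such an $S$ exists is at most

$$\sum_{s\ge2}\ \sum_{u<(k+1)s}\Big(\frac{2en}u\Big)^u\Big(\frac{10u}n\Big)^{u-1}n^{-0.56s}\le n\sum_{s\ge2}\big((20e)^{k+1}n^{-0.56}\big)^s=o(1).\qquad∎$$

## 4. The minimum degree

From $q_i^{n-1}\le1/(1+(n-1)p_i)$ we get

$$p_i^2\le d_i\Big(p_i+\frac1{n-1}\Big).\tag{2}$$

**Lemma 5.** *If $\max_ip_i=o(1/\ln n)$, then $\mathbb P(\delta(G)\ge k)=e^{-\mu_k}+o(1)$.*

*Proof.* Passing to subsequences, we may assume that $\mu_k$ has a limit $\mu\in[0,\infty]$, and that $d>2\ln n$ holds always or never.

Suppose $d>2\ln n$, so that $\mu=0$. If $\deg v<k$, then $U=\{v\}\cup N(v)$ has size $u\le k$, and $D(v)\ge u-1$. There are at most $n^u$ choices for $(v,U)$. Lemma 3 gives $\mathbb P(\delta(G)<k)=O(ne^{-0.8d})=o(1)$, as required.

Now suppose $d\le2\ln n$. Then $\sum_ip_i^2=o(1)$ by (2). We claim that for a set $S$ of fixed size $s$,

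$$\mathbb P\big(D(v)<k\text{ for all }v\in S\big)=(1+o(1))\,(e^{-d}\Phi_k)^s.\tag{3}$$

Work with real polynomials in variables $x_v$, $v\in S$, modulo the relations $x_v^k=0$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients, so that $\|fg\|\le\|f\|\,\|g\|$. Error terms for polynomials refer to this norm.

Put $M_{iv}=x_v^{X_i-1}$ if $v\in V_i$, and $M_{iv}=1$ otherwise. Define

$$g_i=\mathbb E\prod_{v\in S}M_{iv},\qquad L_i=\mathbb E\sum_{v\in S}(M_{iv}-1).$$

By independence, $\prod_ig_i=\mathbb E\prod_vx_v^{D(v)}$. Its norm is the left side of (3).

We have $\prod_vM_{iv}=1+\sum_v(M_{iv}-1)$ unless $|V_i\cap S|\ge2$, and this exception has probability $O(p_i^2)$. Also $\|L_i\|\le2sp_i$. Therefore

$$g_i=1+L_i+O(p_i^2)=e^{L_i}\big(1+O(p_i^2)\big).$$

Multiplying over $i$ gives $\prod_ig_i=e^L(1+o(1))$, where $L=\sum_iL_i$. Hence $\|\prod_ig_i\|=(1+o(1))\|e^L\|$. Finally,

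$$e^L=\prod_{v\in S}\exp\Big(-d+\sum_{j\ge1}\lambda_jx_v^j\Big)$$

has norm $(e^{-d}\Phi_k)^s$. This proves (3).

Let $Z$ count the vertices with $D(v)<k$. By (3), its $s$th factorial moment is $(1+o(1))\mu_k^s$. Since $\deg v\le D(v)$, the event $Z>0$ implies $\delta(G)<k$.

If $\mu=\infty$, Chebyshev's inequality gives $Z>0$ whp, and we are done.

If $\mu<\infty$, then $d\to\infty$, and the method of moments gives $\mathbb P(Z=0)\to e^{-\mu}$. It remains to exclude a vertex with $\deg v<k\le D(v)$. Apply Lemma 3 with $S=\{v\}$ and $u=\ell=k$. There are at most $n^k$ choices for $(v,U)$, so such a vertex exists with probability $O(e^{-0.8d})=o(1)$. ∎

## 5. Proof of Theorem 2

The three properties require minimum degree at least $k$, $1$ and $2$ respectively. So Lemma 5 gives the upper bounds. For the lower bounds we may assume $d\ge0.8\ln n$, since otherwise $\mu_k\ge n^{0.2}$. Throughout, $n$ is large.

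### Connectivity and matchings

By Lemmas 4 and 5, $G$ satisfies (E$_k$) and (H) with probability $e^{-\mu_k}+o(1)$. Assume that it does, and let $T$ be a set of at most $n-3h$ vertices.

Some component of $G-T$ has at least $h$ vertices. Otherwise a union of components would have size in $[h,2h)$, and it would violate (H) together with the rest of $G-T$.

Let $R$ be the union of all the other components. By (H), $|R|<h$. Since $N(R)\subseteq T$, property (E$_k$) gives

$$k|R|\le|T|.\tag{4}$$

If $|T|<k$, then $R$ is empty. Thus $G$ is $k$-connected.

Now take $k=1$ and $n$ even. Tutte's theorem [9] says that $G$ has a perfect matching if, for every $T$, the graph $G-T$ has at most $|T|$ components of odd order. By (4), $G-T$ has at most $|T|+1$ components when $|T|\le n-3h$. This bound is trivial for larger $T$. The number of odd components has the parity of $|T|$, so Tutte's condition holds.

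### Hamiltonicity

Put $\varepsilon=(\ln n)^{-1/4}$. Since every $d_i\le\varepsilon$, we can reserve a fixed set of features whose values $d_i$ sum to a number in $[\varepsilon,2\varepsilon]$. Let $G'$ be the graph formed by the other features.

Removing the reserved features changes $d$ and $\lambda_1$ by $o(1)$, so it changes $\mu_2=ne^{-d}(1+\lambda_1)$ by a factor $1+o(1)$. Thus, with probability $e^{-\mu_2}+o(1)$, the graph $G'$ satisfies (E$_2$) and (H), and is therefore connected. Fix such a $G'$.

By (1), the reserved features whp supply $\varepsilon n/5\gg h$ independent uniform pairs, independent of $G'$. We show that adding these pairs one at a time makes $G'$ Hamiltonian whp.

We use Pósa's lemma [10] in the following form. *If $P$ is a longest path in a graph and $v$ is an end of $P$, then there is a nonempty set $R$ with $|N(R)|<2|R|$ such that each vertex of $R$ is joined to $v$ by a path with vertex set $V(P)$.*

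Apply the lemma to a longest path $P$ in any non-Hamiltonian graph on $[n]$ containing $G'$. By (E$_2$), $|R|>n/30$. This has two consequences.

1. By maximality of $P$, no vertex of $R$ has a neighbour outside $P$. By (H), the path $P$ misses fewer than $h$ vertices.
2. Applying the lemma again, with each vertex of $R$ as the fixed end, gives at least $(n/30)^2/2$ pairs that are the ends of a path with vertex set $V(P)$.

Adding one of these pairs closes a cycle on $V(P)$. Either this is a Hamilton cycle, or connectivity yields a longer path. Call either outcome a success.

Until the graph is Hamiltonian, each new pair is a success with conditional probability at least $1/900$. By the first consequence, $h$ successes suffice. So the expected number of pairs needed is at most $900h=o(\varepsilon n)$, and Markov's inequality completes the proof. ∎

## 6. Proof of Theorem B

It remains to estimate $\mu_k$. In (a), $\mu_1=e^{-c_n}$.

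In (c), $b=O((\ln n)^{k-1})$. So in both (b) and (c) we have $d=\ln n+c_n+O(\ln\ln n)$. Moreover, in (c), inequality (2) gives $p\le\max\{2d/m,\,1/(n-1)\}$. Hence Theorem 2 applies whenever $d\le2\ln n$.

Passing to subsequences, we first dispose of two extreme ranges.

- If $d>2\ln n$, then $c_n\to\infty$. By monotonicity we may decrease the $p_i$ until $d=2\ln n$, where $\mu_k\to0$.
- If $d<\frac12\ln n$, then $c_n\to-\infty$ and $\mu_k\to\infty$.

So assume $d=\Theta(\ln n)$.

For (b), use

$$\frac{\lambda_1^{k-1}}{(k-1)!}\le\Phi_k\le(1+d)^{k-1}.$$

This gives $\mu_k=O(e^{-c_n})$ always, and $\mu_k=\Theta(e^{-c_n})$ when $\lambda_1/d$ has a positive limit.

For (c), it suffices to show $\Phi_k=\Theta(\max\{1,b\})$, since then $\mu_k=\Theta(e^{-c_n})$. This is trivial for $k=1$, so let $k\ge2$. For $1\le j<k$,

$$\lambda_j=d\binom{n-1}j\frac{p^j(1-p)^{n-1-j}}{1-(1-p)^{n-1}}.$$

If $x>\sqrt n$, then $b$ and these $\lambda_j$ tend to $0$, and $\Phi_k\to1$.

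If $x\le\sqrt n$, then $\lambda_j=\Theta(x^jy)$. A term of $\Phi_k$ therefore has order $x^wy^r$, where $w=\sum_jjr_j$ and $r=\sum_jr_j$. Either $(w,r)=(0,0)$ or $1\le r\le w\le k-1$. So $(w,r)$ lies in the convex hull of

$$(0,0),\qquad(k-1,1),\qquad(k-1,k-1),$$

and all three of these points occur. Since $\ln(x^wy^r)$ is linear in $(w,r)$, its maximum is attained at one of them. Hence

$$\Phi_k=\Theta\big(\max\{1,\ x^{k-1}y,\ x^{k-1}y^{k-1}\}\big)=\Theta(\max\{1,b\}).\qquad∎$$

## References

1. K. Rybarczyk, The coupling method for inhomogeneous random intersection graphs, *Electron. J. Combin.* 24(2) (2017), P2.10; arXiv:1301.0466.
2. K. Rybarczyk, Sharp threshold functions for random intersection graphs via a coupling method, *Electron. J. Combin.* 18(1) (2011), P36.
3. K. B. Singer, *Random intersection graphs*, PhD thesis, Johns Hopkins University, 1995.
4. J. Zhao, O. Yağan and V. Gligor, Random intersection graphs and their applications in security, wireless communication, and social networks, arXiv:1504.03161 (2015).
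5. M. Bloznelis, On the strength of connectedness of unions of random graphs, arXiv:2602.02166 (2026).
6. J. A. Fill, E. R. Scheinerman and K. B. Singer-Cohen, Random intersection graphs when $m=\omega(n)$: an equivalence theorem relating the evolution of the $G(n,m,p)$ and $G(n,p)$ models, *Random Structures Algorithms* 16 (2000), 156–176.
7. B. Bollobás, *Random Graphs*, Academic Press, 1985.
8. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
9. W. T. Tutte, The factorization of linear graphs, *J. London Math. Soc.* 22 (1947), 107–111.
10. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
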